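\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{CP}^1}

\begin{document}

\title[Unlinking Lagrangian tori in $T^*\TT^2$]{A short proof of Hamiltonian unlinking for weakly exact Lagrangian tori in $T^*\TT^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of C\^ot\'e and Dimitroglou Rizell: a weakly exact, rational Lagrangian torus in $T^*\TT^2$ that misses the zero section can be moved to a product torus by a Hamiltonian isotopy of the complement of the zero section. An elementary area estimate shows that a suitable Gromov fibration separates the torus from the zero section. The flow generated by the angular coordinate of the base then carries the torus to infinity. In a final section, we show that the rationality hypothesis can be dropped.
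\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lagrangian tori which avoid the zero section}

Let $M=T^*\TT^2=\R^2/\Z^2\times\R^2$, with coordinates $(q,p)$, Liouville form $\lambda=p\,dq=p_1dq_1+p_2dq_2$ and symplectic form $\omega=d\lambda$. For $a\in\R^2$ we write $T_a=\TT^2\times\{a\}$, so that $T_0$ is the zero section. A Lagrangian torus $L\subset M$ is \emph{weakly exact} when $\omega$ vanishes on $\pi_2(M,L)$, and \emph{rational} when $[\lambda|_L]$ is a real multiple of a class in $H^1(L;\mathbb Q)$.

Our purpose is to give a simple proof of the following classification, which is the main theorem of \cite{CD}.

\begin{theorem}[{C\^ot\'e--Dimitroglou Rizell \cite[Thm.~1.1]{CD}}]\label{thm:main}
Every weakly exact, rational Lagrangian torus $L\subset M-T_0$ is taken to a product torus $T_a$, $a\neq0$, by a compactly supported Hamiltonian isotopy of $M-T_0$.
\end{theorem}

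The theorem obstructs Lagrangian realizations of certain links of tori, and it extends the classification of nowhere vanishing closed $1$-forms on $\TT^2$ with rational periods to tori which are not graphs; see \cite[Sec.~1.1]{CD}. For closed $1$-forms no rationality assumption is needed. The same turns out to be true in general, which appears to be new.

\begin{theorem}\label{thm:irrational}
Theorem \ref{thm:main} holds without the assumption that $L$ is rational.
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:rational}. Section \ref{sec:irrational} is needed only for Theorem \ref{thm:irrational}.

\subsection{Comparison with the original proof}

By the nearby Lagrangian theorem of Dimitroglou Rizell--Goodman--Ivrii \cite{DGI}, $L$ is Hamiltonian isotopic to a product torus in $M$. That result gives no control over the position of the isotopy, and the problem is to keep it away from $T_0$. We take it as given, as does \cite{CD}, which also uses the refinement \cite[Thm.~B]{D}.

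The proof in \cite{CD} stretches the neck along $T_0\cup L$ and classifies the limiting holomorphic buildings. Families of punctured curves are then smoothed to obtain a path of fibrations adapted to the tori. This path is normalized near a divisor, a Liouville flow is used to make room, and the monodromy of a family of hypersurfaces is cancelled by suspension. Finally, that family is realized by an ambient Hamiltonian isotopy.

We replace all of this by two observations about a single almost-complex structure $J$.
\begin{enumerate}
\item If $J$ is flat and sufficiently elongated near $T_0$ and $L$, then no fiber of Gromov's fibration meets both tori. This follows from Stokes' theorem and Lelong's inequality.
\item Let $(P,Q)$ be logarithmic polar coordinates on the base of the fibration. Since the fibers are symplectic, $P$ increases along the symplectic flow generated by $Q$. This flow pushes $L$ to infinity without meeting $T_0$.
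\end{enumerate}
The point is that (2) only requires the two tori to have disjoint projections. They need not be fibered over curves, so nothing has to be smoothed or straightened.

\subsection{Earlier work}

Several ideas come from \cite[Sec.~3]{CD}: the choice of lattice basis and compactification, the final fiberwise rescaling, and the reason behind (1), namely that a cylinder joining the two tori inside a fiber would have zero area. Our choice of $J$ is a crude form of neck-stretching. Later studies of fibrations adapted to Lagrangian tori, such as \cite{HK,GWY}, work with holomorphic buildings as \cite{CD} does.

The Stokes argument in (1) is a version of the integrated maximum principle \cite[Lem.~7.2]{AS}, and Lelong's inequality enters as it does in the nonsqueezing theorem \cite{G}. The trajectories in (2) are characteristics of hypersurfaces foliated by holomorphic curves. Such hypersurfaces were used to unknot Lagrangians by Eliashberg--Polterovich \cite{EP}. Section \ref{sec:irrational} uses the familiar device of inflating along the fibers, which was applied to Lagrangian tori in \cite{CS,DGI}.

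\section{Background material}

We say that a Lagrangian torus $L\subset M$ \emph{has class} $a\in\R^2$ if $(\lambda-a\,dq)|_L$ is exact. Its fiberwise translate $L+b$ then has class $a+b$, and its fiberwise dilate $sL$, $s>0$, has class $sa$. A Lagrangian isotopy through tori of a fixed class is exact. It is therefore induced by a Hamiltonian isotopy with compact support in any given neighborhood of its trace \cite[Sec.~6.1]{P}.

We use four published results. The first two are usually stated for $a=0$, and the general case follows by translation.

\begin{theorem}[{Gromov \cite[Sec.~2.3.B]{G}}]\label{thm:intersect}
A Lagrangian torus of class $a$ intersects $T_a$.
\end{theorem}

\begin{theorem}[{Dimitroglou Rizell--Goodman--Ivrii \cite[Thm.~B]{DGI}}]\label{thm:nearby}
A Lagrangian torus of class $a$ is Hamiltonian isotopic in $M$ to $T_a$. In particular, its inclusion into $M$ is a homotopy equivalence.
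\end{theorem}

\begin{theorem}[{Gromov \cite[Sec.~2.4.A]{G}; see also \cite[Sec.~9.4]{MS}}]\label{thm:gromov}
Let $\sigma$ be an area form on $\PP$, and let $J$ be an almost-complex structure on $X=\PP\times\PP$ compatible with $\sigma\oplus\sigma$. The $J$-holomorphic spheres in the class $[\PP\times\mathrm{pt}]$ are the fibers of a smooth fibration of $X$ over a sphere, and so are those in the class $[\mathrm{pt}\times\PP]$. Two spheres from different families meet exactly once, and transversely.
\end{theorem}

\begin{lemma}[{Lelong's inequality; see \cite[Sec.~15]{Ch}}]\label{lem:lelong}
If a holomorphic disk in $\C^2$ passes through a point at distance at least $d$ from its boundary, then its area is at least $\pi d^2$.
\end{lemma}

\section{Hamiltonian unlinking of rational tori}\label{sec:rational}

\subsection{Some reductions}\label{sub:reductions}

We will deduce Theorem \ref{thm:main} from the following proposition.

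\begin{proposition}\label{prop:escape}
Let $L\subset M-T_0$ be a Lagrangian torus of class $a=(0,c)$, where $c>0$. There is a Lagrangian isotopy $L_t\subset M-T_0$, $t\geq0$, starting at $L$, such that $L_t$ has class $(1+t)a$ and lies in $\{p_2>0\}$ for all large $t$.
\end{proposition}

\begin{lemma}\label{lem:finish}
Let $a\in\R^2$ be any vector with $a_2>0$. If a torus $L$ of class $a$ admits an isotopy as in Proposition \ref{prop:escape}, then a compactly supported Hamiltonian isotopy of $M-T_0$ takes $L$ to $T_a$.
\end{lemma}

\begin{proof}
Fix $t$ with $L_t\subset\{p_2>0\}$. Theorem \ref{thm:nearby} gives a Hamiltonian isotopy $K_u$, $u\in[0,1]$, from $L_t$ to $T_{(1+t)a}$. Its trace is compact, so for some $s>0$ all the tori $K_u+sa$ lie in $\{p_2>0\}$. Now move $L$ to $L_t$, translate in the direction $a$ to $L_t+sa$, and follow $K_u+sa$. After reparametrization this is a smooth Lagrangian isotopy $\Lambda_u$ in $M-T_0$ from $L$ to a product torus. The class of $\Lambda_u$ is $g(u)a$, where $g$ is smooth and positive and $g(0)=1$. The tori $g(u)^{-1}\Lambda_u$ avoid $T_0$, all have class $a$, and join $L$ to $T_a$.
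\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The groups $\pi_1(L)$ and $\pi_1(M)$ are abelian, so weak exactness and Stokes' theorem imply that $[\lambda|_L]$ vanishes on the kernel of $H_1(L;\Z)\to H_1(M;\Z)$. It is therefore the restriction of a class in $H^1(M;\R)$. In other words, $L$ has class $a$ for some $a$, and $a\neq0$ by Theorem \ref{thm:intersect}.

Since $L\hookrightarrow M$ is a homotopy equivalence, rationality means that $a$ is a positive multiple of a primitive integer vector. The cotangent lifts of elements of $\mathrm{GL}(2,\Z)$ preserve $\lambda$ and $T_0$ and permute the product tori. We may thus assume that $a=(0,c)$ with $c>0$, and apply Proposition \ref{prop:escape} and Lemma \ref{lem:finish}.
\end{proof}

\subsection{Constructing a fibration}\label{sub:setup}

In Sections \ref{sub:setup}--\ref{sub:flow}, $L$ denotes a Lagrangian torus of class $b+(0,c)$ which is disjoint from $T_b$, where $b\in\R^2$ and $c>0$. Proposition \ref{prop:escape} only needs $b=0$; other values are used in Section \ref{sec:irrational}. Put $\lambda_b=\lambda-b\,dq$.

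For some $r>0$, choose disjoint Weinstein neighborhoods $N_0$ of $T_b$ and $N_1$ of $L$ of radius $3r$. Thus each $N_k$ has coordinates $(x,y)\in\TT^2\times\{|y|\leq3r\}$ in which $\omega=d(y\,dx)$ and the torus is $\{y=0\}$. Let $N_k'\subset N_k$ be the subset $\{|y|\leq r\}$. A closed $1$-form on $N_k$ is exact if it is exact on $\{y=0\}$, so
\begin{equation}\label{eq:primitive}
\lambda_b-y\,dx\ \text{ is exact on }N_0,\qquad \lambda_b-y\,dx-c\,dq_2\ \text{ is exact on }N_1.
\end{equation}

The coordinates $z_j=e^{2\pi(p_j+iq_j)}$ identify $M$ with $\C^*\times\C^*\subset X=\PP\times\PP$, and the standard complex structure $i$ is compatible with $\omega$. Choose $R$ such that $N_0\cup N_1$ lies in the box $\{|p_1|<R,\ |p_2|<R\}$. Then choose $\tau$ with
\begin{equation}\label{eq:tau}
\pi\tau r^2>2R+1.
\end{equation}
Fix any $\omega$-compatible almost-complex structure $J$ on $M$ such that
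\begin{itemize}
\item[(J1)] $J=i$ outside a compact subset of the box;
\item[(J2)] $J\partial_{y_j}=\tau\,\partial_{x_j}$ on $N_0\cup N_1$, for $j=1,2$.
\end{itemize}
These conditions prescribe compatible structures on disjoint closed sets, so such a $J$ exists.

Let $\sigma$ be an area form on $\PP$ of total area $2R+1$ which equals $dp\wedge dq$ on the annulus $|p|\leq R$, and set $\bar\omega=\sigma\oplus\sigma$. Then $\bar\omega=\omega$ on the box. By (J1), $J$ extends to an $\bar\omega$-compatible structure on $X$.

Let $F\colon X\to\PP$ be the fibration of Theorem \ref{thm:gromov} with fibers in the class $[\PP\times\mathrm{pt}]$. The spheres $\{0\}\times\PP$ and $\{\infty\}\times\PP$ are $J$-holomorphic, hence are sections, and we use the first to parametrize the base. The spheres $\PP\times\{z\}$ with $z$ near $0$ or $\infty$ are also $J$-holomorphic, hence are fibers. Thus
\begin{equation}\label{eq:standard}
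F=z_2\ \text{ near }\ \PP\times\{0,\infty\}=F^{-1}(\{0,\infty\}).
\end{equation}

\subsection{Analysis of the fibers}

\begin{lemma}[Separation]\label{lem:separate}
No fiber of $F$ meets both $N_0'$ and $N_1'$.
\end{lemma}

\begin{proof}
Suppose that a fiber $S$ meets both. By \eqref{eq:standard}, the sphere $S$ lies in $\PP\times\C^*$. Hence $dq_2$ is exact on $S$, and $S-M$ consists of the two points where $S$ meets the sections $\{0,\infty\}\times\PP$.

By Sard's theorem, there is $\rho\in(2r,3r)$ such that $S$ is transverse to $\{|y|=\rho\}$ in both neighborhoods. For $k=0,1$, let $\Sigma_k$ be a component of $S\cap N_k\cap\{|y|\leq\rho\}$ which meets $N_k'$. These are disjoint, compact, connected subsurfaces of $S$ with nonempty boundary.

Let $\gamma$ be a boundary circle of $\Sigma_k$, with the boundary orientation. A positive tangent vector to $\gamma$ has the form $J\nu$, where $\nu\in TS$ points out of $\Sigma_k$. By (J2),
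\[
(y\,dx)(J\nu)=\tau\,(y\,dy)(\nu)=\tfrac{\tau}{2}\,d(|y|^2)(\nu)>0.
\]
Since $\int_\gamma dq_2=0$, it follows from \eqref{eq:primitive} that $\int_\gamma\lambda_b=\int_\gamma y\,dx>0$.

Now let $W$ be the closure of a component of $S-(\Sigma_0\cup\Sigma_1)$. Its boundary consists of such circles, with the opposite orientation. If $W$ were contained in $M$, then Stokes' theorem would give
\[
0<\int_W\omega=\int_{\partial W}\lambda_b<0.
\]
So each $W$ contains one of the two points of $S-M$, and there are at most two such components. The boundary circles therefore cut the sphere $S$ into at most four pieces, which means that there are at most three circles. Consequently one of the $\Sigma_k$ has a single boundary circle, and is a disk.

Lift this disk to the universal cover of $N_k$. By (J2), the functions $w_j=\tau^{1/2}y_j+i\tau^{-1/2}x_j$ embed this cover holomorphically and symplectically in the standard $\C^2$. The disk contains a point with $|y|\leq r$, while $|y|>2r$ on its boundary. This point is thus at distance at least $\tau^{1/2}r$ from the boundary, and Lemma \ref{lem:lelong} gives
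\[
\pi\tau r^2\leq\int_{\Sigma_k}\omega=\int_{\Sigma_k}\bar\omega\leq\int_S\bar\omega=2R+1.
\]
This contradicts \eqref{eq:tau}.
\end{proof}

By \eqref{eq:standard}, the maps $F,z_2\colon M\to\C^*$ agree on $T_{(0,s)}$ for large $s$, so they are homotopic. Since $T_b$ and $L$ both carry the fundamental group of $M$, each of the sets $F(N_0')$ and $F(N_1')$ contains a loop which is noncontractible in $\C^*$.

These two sets are compact, connected and, by Lemma \ref{lem:separate}, disjoint. They are therefore separated by a smoothly embedded circle in $\C^*$: take a suitable component of a generic level set of a smooth function on $\PP$ equal to $0$ on one set and $1$ on the other. This circle cannot bound a disk in $\C^*$, as the disk would contain one of the sets. Hence a compactly supported diffeomorphism of $\C^*$ takes it to the unit circle. We replace $F$ by its composition with this diffeomorphism, which affects neither the fibers nor \eqref{eq:standard}.

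\subsection{Constructing a flow}\label{sub:flow}

On $\PP\times\C^*$, write
\[
F=e^{2\pi(P+iQ)},\qquad P\in\R,\quad Q\in\R/\Z.
\]
We have arranged that $P$ is positive on one of $N_0'$, $N_1'$ and negative on the other, and that $[dQ]=[dq_2]$ in $H^1(M;\R)$. By \eqref{eq:standard}, $(P,Q)=(p_2,q_2)$ outside a compact subset of $\PP\times\C^*$. In particular, $P-p_2$ is bounded.

Define a vector field $V$ on $M$ by $\iota_V\omega=dQ$, and set $h=dP(V)$. Explicitly,
\begin{equation}\label{eq:V}
V=\sum_{j=1}^2\Big(\frac{\partial Q}{\partial q_j}\,\partial_{p_j}-\frac{\partial Q}{\partial p_j}\,\partial_{q_j}\Big),\qquad
h=\sum_{j=1}^2\Big(\frac{\partial P}{\partial p_j}\frac{\partial Q}{\partial q_j}-\frac{\partial P}{\partial q_j}\frac{\partial Q}{\partial p_j}\Big).
\end{equation}

\begin{lemma}\label{lem:flow}
The first partial derivatives of $P$ and $Q$ in the coordinates $(q,p)$ extend continuously to $X$, and those with respect to $q_1$ and $p_1$ vanish on $\{0,\infty\}\times\PP$. The resulting extension of $h$ is positive on all of $X$.
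\end{lemma}

\begin{proof}
The coordinate vector fields generate the action of $\C^*\times\C^*$. They thus extend smoothly to $X$, and $\partial_{q_1},\partial_{p_1}$ vanish on $\{0,\infty\}\times\PP$. This proves the first assertion on $\PP\times\C^*$. Near $\PP\times\{0,\infty\}$ the derivatives are the constant derivatives of $p_2$ and $q_2$, and $h=1$.

As $X$ is connected, it remains to show that $h$ has no zero on $\PP\times\C^*$. On $\{0,\infty\}\times\C^*$, only the term $j=2$ of $h$ survives. This term is the Jacobian of $F$ restricted to a section, so it is nonzero. At a point of $M$ we have $V\neq0$, because $F$ is a submersion, and $dQ(V)=\omega(V,V)=0$. If also $dP(V)=0$, then $V$ is tangent to a fiber, and so is $JV$. This gives $0=dQ(JV)=\omega(V,JV)>0$, which is absurd.
\end{proof}

Since $X$ is compact, $V$ is bounded for the complete flat metric on $M$, so its flow $\phi_t$ exists for all time. Likewise,
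\begin{equation}\label{eq:rate}
\frac{d}{dt}\,P\circ\phi_t\geq\min_Xh>0.
\end{equation}
By Cartan's formula, $\phi_t^*\lambda-\lambda$ is closed and cohomologous to $t\,dq_2$. Therefore
\begin{equation}\label{eq:flux}
\phi_t(L)\text{ is a Lagrangian torus of class }b+(0,c+t).
\end{equation}

\begin{lemma}\label{lem:sign}
We have $P<0$ on $N_0'$ and $P>0$ on $N_1'$.
\end{lemma}

\begin{proof}
Otherwise $P>0$ on $T_b$ and $P<0$ on $L$. By \eqref{eq:rate}, the torus $\phi_{-c}(L)$ then lies in $\{P<0\}$, so it misses $T_b$. But it has class $b$ by \eqref{eq:flux}, contradicting Theorem \ref{thm:intersect}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:escape}}

Take $b=0$ and set $L_t=\phi_{ct}(L)$. This torus has class $(1+t)a$ by \eqref{eq:flux}. By Lemma \ref{lem:sign} and \eqref{eq:rate}, we have $P<0$ on $T_0$ and $P>ct\min_Xh$ on $L_t$. Hence $L_t$ misses $T_0$ for all $t\geq0$. Since $P-p_2$ is bounded, $L_t\subset\{p_2>0\}$ for large $t$. This proves the proposition, and with it Theorem \ref{thm:main}. \qed

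\section{Removing the rationality assumption}\label{sec:irrational}

Let $L\subset M-T_0$ be a weakly exact torus which is not rational. As in Section \ref{sub:reductions}, $L$ has a class $a\neq0$, which now has irrational slope. We will produce an isotopy as in Proposition \ref{prop:escape} by using both of Gromov's fibrations, one for each component of $a$.

\subsection{Constructing two fibrations}

Choose $r>0$ such that $L$ has a Weinstein neighborhood $N_1$ of radius $3r$ disjoint from $U=\{|p|\leq4r\}$. Consecutive continued fraction convergents of the slope of $a$ give a basis $u^1,u^2$ of $\Z^2$ whose open positive cone contains $a$, and whose directions are as close as we like to that of $a$. We may thus assume that
\[
a=b^j+c_ju^j,\qquad c_j>0,\quad |b^j|\leq r\qquad(j=1,2).
\]
The coordinates $(x,y)=(q,p-b^j)$ define a Weinstein neighborhood $N_0^j\subset U$ of $T_{b^j}$ of radius $3r$, whose subset $\{|y|\leq r\}$ contains $T_0$. Note that the vector fields $\partial_x,\partial_y$ are defined on all of $U$ and do not depend on $j$.

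Transport all these objects, including the coordinates $(x,y)$, by the cotangent lift of an element of $\mathrm{GL}(2,\Z)$, so that $u^1,u^2$ become the standard basis. Then $a_1,a_2>0$ and $a=b^1+(c_1,0)=b^2+(0,c_2)$. Now choose $R$, $\tau$ and $J$ as in Section \ref{sub:setup}, with $U$ in place of $N_0$.

For this single $J$, Sections \ref{sub:setup}--\ref{sub:flow} apply to the pair $(N_0^2,N_1)$. With the two factors of $X$ exchanged, they also apply to $(N_0^1,N_1)$. We obtain $P_j$, $Q_j$, $V_j$ and $h_j$ for $j=1,2$, where $(P_j,Q_j)=(p_j,q_j)$ for $|p_j|$ large, $[dQ_j]=[dq_j]$, and
\[
P_j<0\ \text{ on }T_0,\qquad P_j>0\ \text{ on }L.
\]

Put $\eta_j=dP_j\wedge dQ_j$. If $\Omega$ is a symplectic form on $M$ and $\iota_Z\Omega=dQ_j$, then contracting the identity $dP_j\wedge\Omega^2=0$ with $Z$ gives
\begin{equation}\label{eq:bracket}
\eta_j\wedge\Omega=dP_j(Z)\,\Omega^2/2.
\end{equation}
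In particular, $\eta_j\wedge\omega=h_j\,\omega^2/2$.

Define $m$ by $\eta_1\wedge\eta_2=m\,\omega^2/2$. This function has no zero on $M$, since the two fibrations are transverse, and it extends continuously to $X$ by Lemma \ref{lem:flow}. Near $\{0,\infty\}\times\PP$ we have $\eta_1=dp_1\wedge dq_1$, so $m$ is the Jacobian of $(P_2,Q_2)$ with respect to $(p_2,q_2)$. Hence $m=h_2$ on $\{0,\infty\}\times\PP$, and similarly $m=h_1$ on $\PP\times\{0,\infty\}$. It follows that $m>0$ on $X$. Fix $\kappa>0$ such that $h_2\geq\kappa$ and $m\geq\kappa h_1$.

\subsection{Proof of Theorem \ref{thm:irrational}}

Choose a smooth nondecreasing function $\chi\colon\R\to[0,1]$ such that $\chi(P_1)=0$ near $T_0$ and $\chi(P_1)=1$ near $L$. For $t\geq0$, set
\[
\beta=a_1\chi(P_1)\,dQ_1,\qquad \lambda^t=\lambda+t\beta,\qquad \omega^t=d\lambda^t=\omega+f_t\eta_1,
\]
where $f_t=ta_1\chi'(P_1)\geq0$. We have $(\omega^t)^2=(1+f_th_1)\,\omega^2$, so $\omega^t$ is symplectic.

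We first push $L$ upwards with respect to $\omega^t$. Define $Z_t$ by $\iota_{Z_t}\omega^t=dQ_2$. For fixed $t$, the forms $dQ_2$ and $\omega^t$ have bounded coefficients, and $1+f_th_1\geq1$. So $Z_t$ is bounded, hence complete. By \eqref{eq:bracket},
\[
dP_2(Z_t)=\frac{h_2+f_tm}{1+f_th_1}\geq\kappa.
\]
Let $K_t$ be the image of $L$ under the time-$a_2t$ flow of the autonomous vector field $Z_t$. These tori depend smoothly on $t$, and $P_2>\kappa a_2t$ on $K_t$. In particular, $K_t$ misses $T_0$. Near $L$ we have $\lambda^t=\lambda+ta_1dQ_1$, and the flow changes $\lambda^t$ by a closed form cohomologous to $ta_2\,dq_2$. Hence $\lambda^t-(1+t)a\,dq$ is exact on $K_t$.

We return to $\omega$ by Moser's method. Since $\iota_{V_1}\omega^t=(1+f_th_1)\,dQ_1$, the time-dependent vector field
\[
Y_t=-\frac{a_1\chi(P_1)}{1+f_th_1}\,V_1
\]
satisfies $\iota_{Y_t}\omega^t=-\beta$. It is bounded and vanishes near $T_0$, so it generates an isotopy $\psi_t$ of $M$ which fixes $T_0$. By Cartan's formula, $\psi_t^*\lambda^t-\lambda$ is exact. Therefore $L_t=\psi_t^{-1}(K_t)$ is an $\omega$-Lagrangian isotopy in $M-T_0$ starting at $L$, and $L_t$ has class $(1+t)a$.

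It remains to check that $L_t\subset\{p_2>0\}$ for large $t$. Let $\epsilon=\kappa a_2/3$. As $P_2-p_2$ is bounded, $p_2>2\epsilon t$ on $K_t$ for large $t$. On the other hand, \eqref{eq:V} gives
\[
|dp_2(Y_s)|\leq a_1\,|\partial Q_1/\partial q_2|\qquad\text{for all }s\geq0.
\]
By Lemma \ref{lem:flow} with the factors exchanged, the right-hand side is continuous on $X$ and vanishes on $\PP\times\{\infty\}$. It is therefore at most $\epsilon$ on $\{p_2\geq C\}$, for some $C>0$. If $t$ is large and $\epsilon t>C$, a trajectory of $Y_s$ followed backwards from a point of $K_t$, from time $t$ to time $0$, thus stays in $\{p_2>\epsilon t\}$. So $L_t\subset\{p_2>0\}$, and Lemma \ref{lem:finish} completes the proof. \qed

\end{document}
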